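\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\dmg}{\mathrm{dmg}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ov}{\overline}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{A Traveling Robber and a Single Cop:\\
The Complexity of the Damage Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The damage number of a graph is the number of distinct vertices that a robber
can visit against one cop who tries to keep this number small. Whether one cop
can catch the robber, and how fast, can be computed in polynomial time. We show
that the damage number is much harder.

Deciding whether the damage number is at most $k$ is PSPACE-complete, even for
graphs on which the cop can force a capture, and also for bipartite graphs of
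maximum degree three. Both reductions rest on the cache that Fekete, Fleischer,
Fraenkel and Schmitt devised for competing salesmen: a supply of vertices that
is just too small to win by itself, and that ties down whoever must guard it.
We also prove that, for every $\varepsilon>0$, it is NP-hard to approximate the
damage number within a factor of $2^{(\log|V|)^{1-\varepsilon}}$, even for
bipartite graphs of diameter at most four.
\end{abstract}

\noindent{\bf Keywords:} Combinatorial games, Cops and Robbers, damage number,
PSPACE-completeness, hardness of approximation.

\medskip
\noindent{\bf Classification:} 05C57, 68Q17, 91A43

\section{Introduction}

In the classical game of Cops and Robbers, a cop chases a robber through a
graph, and all that matters is whether the chase ends in a capture. With one
cop there are only quadratically many positions, so the winner and the optimal
duration of the chase are easy to compute.

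The people who live along the way may care less about an arrest than about
being left alone. This is the point of view of Cox and Sanaei~\cite{CS}, whose
game has the following rules.

The board is a connected undirected graph $G=(V,E)$. The cop chooses a vertex,
and then the robber does. They move alternately, the cop first; a move is a
step to an adjacent vertex or a pass. The game ends with a capture as soon as
both are on the same vertex. A vertex is {\em damaged} if the robber stands on
it at the beginning of one of his moves. Each vertex counts once. The
{\em damage number} $\dmg(G)$ is the least $k$ such that the cop can keep the
number of damaged vertices at or below $k$, whether or not the game ends. We
write {\sc Damage} for the problem of deciding, given $G$ and $k$, whether
$\dmg(G)\le k$.

The robber is thus a salesman with a customer on every vertex, and our starting
point is the reduction for the Competing Salesmen Problem~\cite{FFFS}. There, a
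truth assignment is stored in the customers that have not been collected, and
it is read by returning from a clause to one of its literals. A {\em cache} of
customers, which falls just short of a win, forces a player to keep guard.

Two further difficulties arise here. The robber may start anywhere, even inside
a cache. Moreover, the cop must be able to turn him back on his second visit to
a literal, but not on the first, although the graph is undirected. We arrange
for the position of the cop to remember the robber's direction of travel.

\section{Preliminaries}
\label{se:prelim}

Cops and Robbers goes back to Nowakowski and Winkler~\cite{NW} and to
Quilliot~\cite{Q}. A graph is {\em cop-win} if one cop can force a capture. The
damage number has been studied with several cops~\cite{CEG}, with several
robbers~\cite{SW}, on graph products~\cite{HMP}, and against a cop who must
follow shortest paths~\cite{Davila}. We know of no published hardness result
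for it. We do recall an announcement of PSPACE-completeness for unrestricted
graphs by Gledel, Kinnersley, Patk\'os and Stojakovi\'c, but cannot confirm it.
If that recollection is right, the unrestricted statement is theirs. Nothing
below depends on it, and our theorems concern restricted classes and
approximation.

When the number of cops is part of the input, deciding capture is
EXPTIME-complete~\cite{Kin}. The device of controlling the cops by offering the
robber an escape is familiar from such reductions~\cite{GR,Mam,Kin}. For a
single token on a directed arena, maximizing the number of distinct labels seen
is PSPACE-complete~\cite{CAM}; the number of distinct vertices is considered
in~\cite{WSW,Bose}.

We write $N[v]$ for the closed neighborhood of $v$. If the cop is on $c$, a
move of the robber is {\em safe} if it ends outside $N[c]$. After any other
move he is captured without further damage, so the cop's strategies only have
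to deal with safe moves. A path is {\em pendant} if only its first vertex has
neighbors outside the path.

\begin{lemma}
\label{le:run}
Let $Q$ be a pendant path with first vertex $q$. Suppose that the robber is to
move, that he is on $q$ or outside $Q$, and that the cop is outside $Q$ and
strictly farther from $q$ than the robber. Then the robber can damage all
vertices of a shortest path to $q$ and all vertices of $Q$.
\end{lemma}

\proof
Give each vertex its distance from $q$, with a negative sign inside $Q$. The
robber lowers his value by one in every move until he reaches the end of $Q$.
The cop can lower his value by at most one per move, so it remains larger than
the robber's after each reply.\qed

\medskip
Section~\ref{se:complexity} proves PSPACE-completeness for cop-win graphs.
Section~\ref{se:degree} replaces adjacency by races along long paths, which
brings the degree down to three. Section~\ref{se:approx} deals with
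approximation.

\section{Complexity}
\label{se:complexity}

\begin{theo}
\label{th:copwin}
{\sc Damage} is PSPACE-complete, even for cop-win graphs.
\end{theo}

\proof
A position consists of the two locations, the player to move, and the damaged
set. If the robber can force more than $k$ damaged vertices, he can do so
without repeating a position. The damaged set changes at most $|V|$ times, and
at most $2|V|^2$ positions occur between two changes. So the problem can be
decided in alternating polynomial time, which equals PSPACE~\cite{CKS}.

For hardness we use the PSPACE-complete problem of evaluating a formula
\[
\Phi=Q_1x_1\cdots Q_nx_n\ (c_1\wedge\cdots\wedge c_m),
\]
in which $n\ge3$ and every clause has three distinct literals~\cite{SM}. The
literals $x_i$ and $\ov x_i$ have {\em level} $i$. We first translate $\Phi$
into an auxiliary game.

\paragraph{The room game.}
Each {\em room} $Y$ has a weight $w(Y)$ and some {\em posts}. Each post $g$ is
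{\em open} to a set $O(g)$ of rooms. The table lists every post by this set.
There is a room $X_\ell$ for each literal $\ell$, and a room $D_{j,\ell}$ for
each literal $\ell$ of $c_j$. In their rows, $i$ is the level of $\ell$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|l}
room & weight & forward posts & backward post\\ \hline
$A$ & $4n$ & $\{P_1\}$ & $\emptyset$\\
$P_i$, $1\le i\le n$ & $1$ & $\{X_{x_i},X_{\ov x_i}\}$ if $Q_i=\exists$
  & $\{A\}$ if $i=1$\\
 & & $\{X_{x_i}\}$, $\{X_{\ov x_i}\}$ if $Q_i=\forall$
  & $\{X_{x_{i-1}},X_{\ov x_{i-1}}\}$ if $i>1$\\
$X_\ell$ & $1$ & $\{P_{i+1}\}$ & $\{P_i\}$\\
$P_{n+1}$ & $1$ & $\{C_1\},\ldots,\{C_m\}$ & none\\
$C_j$ & $1$ & $\{D_{j,\ell}:\ell\in c_j\}$ & none\\
$D_{j,\ell}$ & $2n-i$ & $\{X_\ell\}$ & none
\end{tabular}
\end{center}

Two rooms are {\em neighbors} if a forward post of one is open to the other. We
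call the forward post of $A$ by the name $f$, and its backward post $b$.

The robber starts in $A$, and the cop on $f$. In each step the robber either
stops, or moves from his room $Y$ to a room $Z$ to which the cop's post is
open. The cop must then choose a post of $Z$ that is {\em not} open to $Y$.
This is the {\em no-return rule}. The score is the total weight of the distinct
rooms visited. Put $k=8n+1$.

\begin{lemma}
\label{le:rooms}
If $\Phi$ is true, the robber can score at least $k+1$. If $\Phi$ is false, the
cop can keep the score at or below $k$.
\end{lemma}

\proof
After a forward post of $A$, of some $P_i$ with $i\le n$, or of a literal room,
the no-return rule excludes the backward post of the next room. So once the cop
has used such a post, the robber is carried forward to $P_{n+1}$, to a clause
room chosen by the cop, and to a room $D_{j,\ell}$ of his own choice.

On the first such pass he visits one literal room of each level. He chooses it
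at the existential levels, and the cop chooses it at the universal ones.
Declare the {\em unvisited} literals true. Up to and including the clause room,
the score is $4n+(n+1)+n+1=6n+2$.

Suppose that $\Phi$ is true. The robber can ensure that the chosen clause $c_j$
has a true literal $\ell$, say of level $i$. He enters $D_{j,\ell}$ and then
$X_\ell$. If the cop now or later uses a forward post, the robber returns to a
clause room and enters a second $D$-room. Every $D$-room has weight at least
$n$, so the score is at least $8n+2$. Otherwise the cop sends him backward
through $P_i,\ldots,P_1$, and he takes the unvisited literal room at each level
below $i$. The score is then $(6n+2)+(2n-i)+1+(i-1)=8n+2$.

Suppose that $\Phi$ is false. The cop can ensure that some clause is false, and
he chooses it. From the return to a literal room onward he uses backward posts
only. This obeys the no-return rule and ends on $b$. If the robber selects a
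literal of level $i$, its room has already been visited, and he gains at most
one room at each lower level. The score is at most
$(6n+2)+(2n-i)+(i-1)=k$.\qed

\paragraph{The graph.}
The graph $G$ consists of the following parts.
\begin{itemize}
\item[(1)] Each room $Y$ is a clique $K_Y$ on $w(Y)$ vertices. The cliques of
neighboring rooms are completely joined.
\item[(2)] Each post is a vertex. A post $g$ of $Y$ is joined to all of $K_Z$
for every neighbor $Z\notin O(g)$ of $Y$.
\item[(3)] Posts $g$ and $h$ of neighboring rooms $Y$ and $Z$ are adjacent
unless both $Z\in O(g)$ and $Y\in O(h)$.
\item[(4)] Each room $Y$ has two {\em caches}. These are pendant paths, with
$k$ vertices if $Y=A$ and $k-4n$ vertices otherwise. The first vertex of a
cache, its {\em mouth}, is joined to $K_Y$ and to all posts of $Y$.
\item[(5)] Each cache has a {\em warden}, a vertex joined to its mouth, to all
cliques, to all posts, and to all other wardens.
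\item[(6)] Two {\em tails}, pendant paths with $k+1$ vertices, have their first
vertices joined to $f$.
\end{itemize}
The cliques, posts and wardens form the {\em core}. The size of $G$ is
polynomial.

The graph is cop-win. A cop on a warden covers the whole core, so the robber
must be in a cache or a tail. The cop moves to the warden of that cache, or to
$f$, and then walks down the path.

\medskip
\noindent{\bf Remarks.} Let $g$ be a post of $Y$.
\begin{itemize}
\item[(a)] With the cop on $g$, the safe moves from $K_Y$ are exactly those to
$K_Y$ and to the cliques $K_Z$ with $Z\in O(g)$. Indeed, $g$ covers the other
neighboring cliques, the mouths of $Y$, and the wardens. A post $h$ adjacent to
$K_Y$ has $Y\notin O(h)$, so it is adjacent to $g$ by~(3).
\item[(b)] If $Z\in O(g)$, the posts of $Z$ adjacent to $g$ are exactly those
allowed by the no-return rule. No two posts of $Y$ are adjacent.
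\item[(c)] The only vertices adjacent to both mouths of $Y$ are the vertices of
$K_Y$ and the posts of $Y$.
\end{itemize}

In {\em regular play}, the cop starts on $f$, the robber starts in $K_A$, and
the cop ends each move on a post of the robber's room. By (a) and (b), this is
the room game, in which the robber can damage each clique completely before
leaving it. We now examine deviations.

\paragraph{Suppose that $\Phi$ is true.}
If the cop does not start on $f$, the robber starts on the first vertex of a
tail that does not contain the cop. He survives the first move and damages
$k+1$ vertices by Lemma~\ref{le:run}.

Otherwise he starts in $K_A$ and follows Lemma~\ref{le:rooms}, damaging each
clique completely. If play stays regular, he damages at least $k+1$ vertices.
Suppose that the cop first deviates when the robber is in $K_Y$. By (a), the
cop was not adjacent to $K_Y$, so he is not in $K_Y$ now. By (c), there is a
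cache of $Y$ that does not contain him and whose mouth is not adjacent to him.
The robber runs into it. For $Y=A$ the damage is at least $1+k$. For $Y\ne A$
it is at least $4n+1+(k-4n)$. Hence $\dmg(G)>k$.

\paragraph{Suppose that $\Phi$ is false.}
The cop starts on $f$. A robber who starts in $N[f]$ is captured at once. For
any other starting vertex, one of the following cases applies.
\begin{itemize}
\item[(i)] It is in $K_A$. The cop plays regularly, following
Lemma~\ref{le:rooms}.
\item[(ii)] It is in a tail. The cop stays on $f$, which leaves the robber $k$
vertices.
\item[(iii)] It is in a cache. The cop moves to its warden and stays there,
which confines the robber to at most $k$ vertices.
\item[(iv)] It is a core vertex outside $K_A\cup\{b\}$. The cop moves to a
warden. The only safe moves lead to mouths of a room other than $A$, and then
the cop acts as in (iii). The damage is at most $1+(k-4n)$.
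\item[(v)] It is $b$. The cop stays on $f$, which covers the mouths of $A$. Any
safe step leads to a vertex as in (iv), and the damage is at most $2+(k-4n)$.
\end{itemize}
Hence $\dmg(G)\le k$. Since PSPACE is closed under complement, this proves
Theorem~\ref{th:copwin}.\qed

\section{Bounded Degree}
\label{se:degree}

The wardens have very large degree. In a sparse graph the cop cannot guard many
vertices by being adjacent to them, but he can guard them by being able to
arrive first.

\begin{theo}
\label{th:cubic}
{\sc Damage} is PSPACE-complete, even for bipartite graphs of maximum degree
three.
\end{theo}

\proof
We keep $\Phi$, the room game, and $k=8n+1$. Form a graph $\Gamma$ from $G$ as
follows. Contract each clique $K_Y$ to a vertex $Y$. Delete the tails, and
delete the caches except for their mouths. Replace the wardens by one vertex
$z$, adjacent to all rooms and posts and to no mouth. Finally, give each mouth
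$e$ of a room other than $A$ a new neighbor $e^*$ of degree one. Remarks
(a)--(c) remain valid in $\Gamma$.

Let $d$ be the number of vertices of $\Gamma$; we have $d\ge60$. Put
\[
\delta=4d,\qquad L=30\delta,\qquad U=2d^2L,\qquad K=kU+U/2 .
\]
Define the {\em rank} $\sigma(v)$ to be $3$ for $f$, $2$ for $z$, $1$ for the
other posts, and $0$ for all remaining vertices. Each edge $uv$ of $\Gamma$ gets
the even number
\[
\lambda(uv)=L-(\sigma(u)+\sigma(v))\,\delta .
\]
The graph $G'$ consists of the following parts.
\begin{itemize}
\item[(1)] Each room $Y$ becomes a balanced rooted binary tree $T_Y$ with
$w(Y)U$ vertices. Each post, each mouth, and $z$ becomes such a tree with $2d$
vertices. The tree $T_f$ gets a new root above its old one. All these trees
have depth at most $d$ and at least $d$ leaves.
\item[(2)] Each vertex $e^*$ becomes a path $T_{e^*}$ with $K-4nU$ vertices,
rooted at its first vertex.
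\item[(3)] Each edge $uv$ becomes a {\em road}, a path between unused leaves of
$T_u$ and $T_v$; for $T_{e^*}$ we use the root. The ends of a road are its
{\em ports}. Its length is chosen so that the path through it from root to root
has length $\lambda(uv)$. The road $ee^*$ and the path $T_{e^*}$, without the
port in $T_e$, form the {\em cache} of $e$.
\item[(4)] For each mouth $e$ of $A$, the cache is a pendant path with
$K-L+2\delta$ vertices, attached to an unused leaf of $T_e$.
\item[(5)] Two tails with $K+1$ vertices are attached to the root of $T_f$.
\end{itemize}
This graph has polynomial size and maximum degree three. It is bipartite
because all $\lambda(uv)$ are even.

The road $uv$ has length at least $\lambda(uv)-2d\ge24\delta$. So trees of
nonadjacent vertices of $\Gamma$ are at distance at least $48\delta$. Call the
roads and the trees of posts, mouths and $z$ the {\em small parts}. They have
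at most $d^2L/2+d(2d+1)\le U/2-L$ vertices in total.

We show that $\dmg(G')>K$ if and only if $\Phi$ is true.

\paragraph{Suppose that $\Phi$ is true.}
The tails force the cop to start on the root of $T_f$, as before. The robber
starts in $T_A$ and follows Lemma~\ref{le:rooms}, damaging each tree $T_Y$
completely before he goes on.

A vertex {\em covers} a mouth $e$ if it is in the cache of $e$ or within
distance $L+\delta$ of $T_e$. From $T_Y$, the first vertex of either cache of
$Y$ is at distance at most $L+2d+1$. So if the robber is to move in $T_Y$ and
the cop fails to cover a mouth of $Y$, then Lemma~\ref{le:run} applies. For
$Y=A$ it yields at least $(L-2d)+(K-L+2\delta)>K$ damaged vertices. For $Y\ne A$
it adds more than $K-4nU$ vertices to the $4nU$ of $T_A$. We may therefore
assume that the cop always covers both mouths $e,e'$ of $Y$ at such moments.

We claim that he is then within $7\delta$ of $T_Y$ or of the tree of a post of
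$Y$. A vertex in one cache does not cover the other mouth, so he is within
$31\delta$ of both $T_e$ and $T_{e'}$. This gives a walk from $T_e$ through the
cop to $T_{e'}$ of length at most $62\delta<3\cdot24\delta$. It traverses
exactly two roads completely, say $ev$ and $ve'$. By Remark~(c), $v$ is $Y$ or
a post of $Y$. One of these two traversals lies entirely on one side of the
cop, so he is within $31\delta-24\delta$ of $T_v$. This proves the claim.

The trees in the claim are at mutual distance at least $48\delta$. Hence a cop
who is within $7\delta$ of the tree of a post $g$ remains so while the robber
is in $T_Y$. At the start this holds with $g=f$.

Now let the robber travel to $T_Z$, where $Z\in O(g)$. He needs at most
$31\delta$ moves, during which the cop stays within $38\delta$ of $T_g$. In
$\Gamma$, the post $g$ is adjacent to neither $Y$ nor $Z$. So $T_Y$, $T_Z$ and
the road between them are at distance at least $48\delta$ from $T_g$. The cop
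can therefore neither capture the robber nor get within $7\delta$ of $T_Z$. By
the claim, he must end up within $7\delta$ of the tree of a post $h$ of $Z$.
Then $T_g$ and $T_h$ are at distance at most $45\delta$, so $gh$ is an edge of
$\Gamma$. By Remark~(b), $h$ obeys the no-return rule.

The play thus follows the room game, and the damage is at least $(k+1)U>K$.

\paragraph{Suppose that $\Phi$ is false.}
We give the cop a plan on $\Gamma$, show how to carry it out on $G'$, and then
deal with the opening.

{\em The plan.} A state $(c,r)$ has the cop on $c$ and the robber on $r$. The
first state is $(f,r)$, where $r$ is neither $f$ nor a mouth of $A$. If the
robber tries an edge $rr'$ with $r'\in N[c]$, the cop {\em blocks} it and the
state is unchanged. Otherwise the new state is $(c',r')$, where $c'\in N[c]$ is
chosen by these rules.
\begin{itemize}
\item From the state $(f,A)$ onward, the cop plays regularly, following
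Lemma~\ref{le:rooms}.
\item Before that, a cop on $f$ stays if $r'\in\{A,b\}$, and moves to $z$
otherwise.
\item A cop on $z$ stays there.
\end{itemize}
Every state satisfies $\sigma(c)>\sigma(r)$, and the robber never reaches a
mouth of $A$.

If regular play occurs, it starts at once or after one move, because $b$ is not
adjacent to $A$. The only room that can precede it is $P_1$. So the visited
rooms have weight at most $k$, and no vertex $e^*$ is visited.

If regular play does not occur, the robber never visits $A$. Up to the state in
which the cop reaches $z$, he visits at most two vertices other than $b$. After
that he can enter no room or post, so he is limited to one mouth $e$ and to
$e^*$. If he started on some $e^*$, this mouth is $e$. So he visits at most two
rooms, each of weight at most $2n-1$, and at most one vertex $e^*$.

{\em Carrying out the plan.} In state $(c,r)$, the cop waits on the root of
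$T_c$ while the robber is in $T_r$. With each road $rr'$ we associate a
{\em route} for the cop, starting at that root. If the edge is to be blocked,
the route leads to the port of this road in $T_{r'}$, and has length at most
$\lambda(cr')+d$, or at most $d$ if $r'=c$. Otherwise it leads to the root of
$T_{c'}$, and has length $\lambda(cc')$ or $0$.

In either case the route is shorter than the road. Indeed, the road has length
at least $\lambda(rr')-2d$, while $\delta>3d$, $\sigma(c)>\sigma(r)$, and, in
the second case, $\sigma(c')>\sigma(r')$.

When the robber is $x$ steps along the road, the cop moves to the vertex $x$
steps along the route, or to its end if it has length less than $x$. He can do
this whichever way the robber turns. On a blocked road he occupies the far port
before the robber can. On any other road he is on the root of $T_{c'}$ when the
robber arrives, and the next state begins.

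{\em The opening.} The cop starts on the root of $T_f$. If the robber starts in
a tail, the cop stays, and the damage is at most $K$.

Let $F_0$ consist of $T_f$, the trees of the two mouths of $A$, and the two
roads joining them to $T_f$. This is a tree with the same root as $T_f$ and of
height at most $L-3\delta+d$. Call the other roads that start in $F_0$ the
{\em exits}. Each exit is longer than the depth of its port in $F_0$. Let $F$
consist of $F_0$, the caches of $A$, and the exits without their far ports.

If the robber starts outside $F$ and the tails, the cop waits until the robber
is in some tree $T_r$. The plan then begins in state $(f,r)$.

If the robber starts in $F$, define his {\em shadow} in $F_0$ as follows. In
$F_0$, it is his own position. In a cache, it is the leaf to which the cache is
attached. On an exit, $x$ steps from the far port, it is the ancestor at depth
$x$ of the port in $F_0$, or that port itself if its depth is less than $x$.
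The shadow moves by at most one edge per move.

The cop steps toward the shadow. He always remains on it or above it, so he
reaches it within $L-3\delta+d$ moves, and then he follows it. From that time
on the robber, if still free, cannot enter $F_0$. If he is in a cache, he stays
there, and the damage is at most
\[
(L-3\delta+d)+(K-L+2\delta)\le K .
\]
Otherwise he has damaged fewer than $L$ cache vertices. If he ever arrives at
the far port of an exit, in a tree $T_r$, then the shadow and the cop are on
the root. The plan begins in state $(f,r)$.

{\em The count.} In all cases not yet settled, the small parts and the opening
contribute at most $U/2$. With regular play the damage is at most $kU+U/2=K$.
Without it, the damage is at most $(4n-2)U+(K-4nU)+U/2<K$.\qed

\section{Approximation}
\label{se:approx}

The caches give only a narrow gap, since a robber may simply start in one. For
a wide gap we make the cop pay one new vertex every time he leaves his post. We
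use the observation of Aigner and Fromme~\cite{AF} that in a graph without
short cycles a cop covers few of the robber's neighbors. The closed sets below
play the role of the traps in coverage games~\cite{WSW}.

Dinur and Safra~\cite{DS} proved the following. For every $\varepsilon>0$,
given a monotone Boolean formula of size $t$, it is NP-hard to approximate the
least number of true variables in a satisfying assignment within a factor of
$2^{(\log t)^{1-\varepsilon}}$.

\begin{theo}
\label{th:approx}
For every $\varepsilon>0$, it is NP-hard to approximate $\dmg(G)$ within a
factor of $2^{(\log|V|)^{1-\varepsilon}}$, even for bipartite graphs of
diameter at most four.
\end{theo}

\proof
Let $\Psi$ be a monotone formula whose tree has $t$ nodes, and let $\opt\ge1$
be its optimum. Direct the tree away from its root. For each variable, add a
directed path with $t$ vertices, an arc from each of its occurrences to the
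start of the path, and an arc from the end of the path to the root. Subdivide
every arc once, and call the result $D$. Each variable now has a {\em lane} of
$2t$ vertices leading to the root. At most $3t$ vertices lie in no lane. Every
directed walk reaches the root after at most $5t$ vertices.

Give each vertex a list of {\em options}, which are sets of out-neighbors. An
OR gate has one singleton option for each out-neighbor. Every other vertex has
one option, the set of all its out-neighbors. A nonempty set is {\em closed} if
it contains an option of each of its members.

A closed set contains the root, and the variables whose lanes it contains
satisfy $\Psi$. So it has at least $2t\cdot\opt$ vertices. Conversely, an
optimal assignment gives a closed set $S$ with $|S|\le2t\cdot\opt+3t$.

Choose a prime $p$ with $|V(D)|<p\le2|V(D)|$. Let $B$ be the incidence graph of
the points and the nonvertical lines of $\mathbb{Z}_p^2$. It is bipartite and
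$p$-regular, it has diameter at most four, and two vertices have at most one
common neighbor.

Form a bipartite graph $H$ from the undirected version of $D$ by identifying
each vertex with one vertex of its own copy of $B$. Give each new vertex one
option, consisting of its successor on a shortest path to $D$. A closed set of
$H$ meets $D$ in a closed set, so it still has at least $2t\cdot\opt$ vertices.

To obtain $G$, add a post $(v,O)$ for each vertex $v$ of $H$ and each option
$O$ of $v$. Join it to the neighbors of $v$ in $H$ that are not in $O$, and put
it on the same side of the bipartition as $v$. Join any two posts on opposite
sides.

The graph $G$ is bipartite and has $O(t^6)$ vertices. Each vertex $u$ of $H$ is
adjacent to a post: if $v$ belongs to an option of $u$, then no option of $v$
contains $u$. Any two posts are at distance at most two, so $G$ has diameter at
most four.

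{\em Upper bound.} The cop starts on a post. If the robber starts on the same
side, the cop waits for his first step, at the cost of one vertex. A robber on
a post of the opposite side is captured. Whenever the robber arrives at a
vertex $v$ of $H$, the cop moves to a post $(v,O)$, choosing $O\subseteq S$ if
$v\in S$. He answers a pass with a pass. The robber's only safe steps lead into
$O$, so he reaches $S$ after at most $4+5t$ vertices and never leaves it. Thus
\[
\dmg(G)\le 1+4+5t+|S|\le15t\cdot\opt .
\]

{\em Lower bound.} Suppose that the cop is on a vertex $u$ of $H$ or on a post
of $u$. Within $H$, he covers only $u$ and neighbors of $u$. For any $v\ne u$,
these include at most one of the $p$ neighbors of $v$ in its own copy of $B$.

The robber starts on an uncovered vertex of $H$ and makes only safe moves
within $H$. Let $v$ be his position. If the cop is on a post $(v,O)$, the robber
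moves to a member of $O$, running through $O$ cyclically on successive uses of
this post. Otherwise he has at least $p-1$ safe steps, and he takes one to an
undamaged vertex if possible.

If the second case occurs infinitely often, he damages at least
$p-1\ge|V(D)|\ge2t\cdot\opt$ vertices. If not, consider the vertices that he
visits infinitely often. At each of them some post is used infinitely often, so
they form a closed set. In both cases $\dmg(G)\ge2t\cdot\opt$.

So $\dmg(G)/t$ is within a constant factor of $\opt$. As $|V|$ is polynomial in
$t$, an approximation within $2^{(\log|V|)^{1-\varepsilon}}$ would approximate
$\opt$ within $2^{(\log t)^{1-\varepsilon/2}}$ for all large $t$.\qed

\section{Conclusions}

Limiting the damage done by one robber is PSPACE-complete, even when the cop is
sure to catch him, and even on bipartite graphs of maximum degree three. The
value is also hard to approximate.

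Several questions remain. Our graphs are far from planar, and we do not know
the complexity for planar graphs, chordal graphs, or graphs of bounded
treewidth. Theorem~\ref{th:approx} gives only NP-hardness; is approximation
within some constant factor greater than one PSPACE-hard? Finally, our cop
spends much of his time waiting, so the reductions do not apply to the variant
in which he must always move toward the robber~\cite{Davila}.

\end{document}
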